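# Prices as Expected Maxima: A Short Proof of the Optimal Assortment Auction for Markov Chain Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma proved that when buyers' rankings over fixed-price products are generated by independent Markov chains, the revenue-optimal truthful auction maximizes virtual surplus and is efficiently computable. We give a short, self-contained proof. Give each product a score, and let the virtual value of a ranking be the largest score on it. A descending clock chooses the scores so that the price of each product is at most the expected largest score on a walk started there, with equality when its score is positive. One application of the Markov property then gives both the revenue bound and its attainment.

## 1. The theorem

A seller has products $N=\{1,\dots,n\}$ with fixed prices $r_j\ge 0$. Outcome $0$ means no purchase and no payment. Each buyer $i\in\{1,\dots,m\}$ has a private *list* $\ell_i$, consisting of the products she prefers to outcome $0$, in decreasing order of preference. When offered an assortment $S\subseteq N$, she *chooses* the first product of $S$ on her list, or $0$ if there is none.

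Each buyer has her own Markov chain on $N\cup\{0\}$. It has an arbitrary initial distribution, and from every state it reaches the absorbing state $0$ with probability one. Her list records the products visited by a walk of this chain, in order of first visit. Different buyers' walks are independent.

A *mechanism* deterministically maps the reported lists to an outcome for each buyer. The *winners* are the buyers who receive a product, and each pays its price.

- A mechanism is *feasible* if the set of winners always belongs to a given nonempty downward-closed family $\mathcal F$.
- It is *truthful* if, whatever the others report, a buyer who reports her true list receives $0$ or a product on that list, and no other report gives her an outcome she prefers.

These requirements apply to all lists, including those of probability zero.

**Theorem (Ma [1, Theorem 2]).** *There are scores $v_{ij}\ge0$, computable in polynomial time from the prices and buyer $i$'s transition probabilities, such that the virtual values*

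$$V_i(\ell)=\max_{j\in\ell}v_{ij},\qquad V_i(\emptyset)=0,$$

*have the following properties.*

**(a)** *No feasible truthful mechanism has expected revenue greater than the expected virtual surplus*

$$\mathbb E\Big[\max_{W\in\mathcal F}\sum_{i\in W}V_i(\ell_i)\Big].\tag{1}$$

**(b)** *There is a feasible truthful mechanism whose winners always form a maximizing set in (1) and whose expected revenue equals (1). It runs in polynomial time, given a routine for finding a maximum-weight set in $\mathcal F$.*

For a single winner, or a fixed number of identical units, the routine is just sorting. For general $\mathcal F$ it is unavoidable: if buyer $i$ always has the one-product list $(i)$, the auction problem is the maximum-weight problem itself. Running times refer to rational inputs.

Our $V_i$ is the positive part of Ma's virtual value, so (1) is exactly his expected virtual surplus. Section 4 verifies this.

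## 2. Previous work and what is new

For one buyer, the problem is assortment optimization under the Markov chain choice model. Blanchet, Gallego and Goyal [3] solved it in polynomial time. Feldman and Topaloglu [4] gave a linear program and described how the optimal assortment varies with remaining inventory. Désir, Goyal, Segev and Ye [5] introduced externality-adjusted prices. Ma [2] used optimal stopping to show that lotteries do not increase revenue from a single Markov chain buyer.

The multi-buyer theorem, which extends Myerson's auction [6] for discrete values, is due to Ma [1]. His is the only proof I know of. Numbering and comparisons here refer to its arXiv version. He defines virtual values by a greedy procedure on externality-adjusted prices, and analyzes it through:

- a decomposition of hitting probabilities (Proposition 6);
- monotonicity of the greedy ratios, with a separate analysis of the products never selected (Proposition 3);
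- two inductive revenue identities (Propositions 4 and 5);
- an augmentation argument that inserts the missing greedy products into an arbitrary assortment one at a time, comparing the changes in revenue and virtual surplus (Theorem 1).

**The contribution is a new proof.** All four steps are replaced by Lemmas 1 and 2 below. Instead of comparing assortments with each other, we maintain $n$ inequalities, one per product, which hold by construction. The bound for every assortment then follows because a maximum over part of a walk is at most the maximum over the whole walk. The passage from one buyer to many is Myerson's argument, as in [1], and is given in full. Beyond elementary linear algebra, the only outside fact used is the strong Markov property.

The ideas have precedents in optimal stopping. Representations by expected running maxima were developed by Bank and El Karoui [7] and, for Markov processes, by Föllmer and Knispel [8]. Computing indices from the largest down is familiar from Gittins indices [9]. Lemma 2 is in the spirit of Weber's prevailing-charge argument [10] and the amortization of Kleinberg, Waggoner and Weyl [11]. No result of these papers is used.

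## 3. The proof

In the two lemmas we fix one buyer and drop her index. Write $\mathbb P_j$ and $\mathbb E_j$ for her walk started at product $j$. For any scores $v_j$, write $V=\max_{j\in\ell}v_j$ for the largest score the walk visits, with $V=0$ on the empty list.

**Lemma 1 (prices as expected maxima).** *One can compute in polynomial time scores $v_j\ge0$ such that, for every product $j$,*

$$r_j\le \mathbb E_jV,\qquad\text{with equality if }v_j>0.$$

*Proof.* We keep a set $A$ of *frozen* products, initially empty. Every unfrozen product has score $w$, the reading of a descending clock that starts at $\bar r=\max_j r_j$. A frozen product keeps the score it had when it was frozen. Initially every *slack* $d_j=\mathbb E_jV-r_j$ is nonnegative.

Frozen scores are at least $w$. So lowering the clock does not change $V$ on lists that meet $A$, while $V=w$ on all other nonempty lists. Hence $d_j$ falls at the constant rate

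$$b_j(A)=\mathbb P_j(\ell\cap A=\emptyset).$$

Lower the clock toward $0$. Whenever a slack is about to become negative, meaning that $d_j=0$ and $b_j(A)>0$, freeze one such $j$ and continue. A walk started at $j$ visits $j$, so from then on $b_j(A)=0$ and $d_j$ stays zero.

After at most $n$ freezings the clock reaches $0$. All slacks are then nonnegative, and every product with positive score is frozen and so has zero slack. These are the required scores.

*Running time.* With transition probabilities $\rho_{jk}$, the rates solve the linear system

$$b_j=\rho_{j0}+\sum_{k\in N\setminus A}\rho_{jk}b_k\qquad(j\in N\setminus A),$$

which is nonsingular because the walk is absorbed. The clock's next drop is the minimum of $w$ and the ratios $d_j/b_j$ with $b_j>0$. So we solve at most $n$ linear systems.

The numbers also stay short. Let $s_k$ be the $k$th product frozen, let $A_k=\{s_1,\dots,s_k\}$, and let $\delta_k$ be the drop that ends with freezing $s_k$. The drops satisfy

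$$\sum_{t\le k}b_{s_k}(A_{t-1})\,\delta_t=\bar r-r_{s_k}.$$

This is a triangular system with positive diagonal and coefficients of polynomial bit length. By Cramer's rule the drops have polynomial bit length, and hence so do the scores and slacks. ∎

Fix these scores, and let $R(S)$ be the expected revenue from offering the assortment $S$.

**Lemma 2.** *For every initial distribution and every $S\subseteq N$,*

$$R(S)\le\mathbb E\big[V\cdot\mathbf 1\{\ell\cap S\ne\emptyset\}\big].$$

*Equality holds if $S=\{j:v_j\ge t\}$ for some $t>0$.*

*Proof.* For $j\in S$, let $H_j$ be the event that the buyer chooses $j$, that is, the walk first enters $S$ at $j$. On this event, let $V'$ be the largest score visited from that moment on, counting $j$ itself and any revisited products. Clearly $V'\le V$. By Lemma 1 and the strong Markov property,

$$r_j\,\mathbb P(H_j)\;\le\;\mathbb P(H_j)\,\mathbb E_jV\;=\;\mathbb E[V'\mathbf 1_{H_j}]\;\le\;\mathbb E[V\mathbf 1_{H_j}].\tag{2}$$

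Summing over $j\in S$ gives the bound.

Now let $S=\{j:v_j\ge t\}$ with $t>0$. The first inequality in (2) is tight because $v_j>0$. The second is tight because the products visited before $j$ lie outside $S$, and so have scores below $v_j$. ∎

**Proof of the theorem.** Give each buyer the scores from Lemma 1.

**(a)** Take a feasible truthful mechanism. Fix a buyer $i$ and the other buyers' lists, and let $S$ be the set of products that $i$ can obtain by some report. Her truthful outcome lies in $S\cup\{0\}$ and is at least as good for her as every element of that set. It is therefore her choice from $S$.

By independence, Lemma 2 applies conditionally on the other lists. Averaging over them gives

$$\mathbb E[\text{payment of }i]\le\mathbb E\big[V_i(\ell_i)\,\mathbf 1\{i\text{ wins}\}\big].\tag{3}$$

Sum over $i$. Since the set of winners always belongs to $\mathcal F$, the expected revenue is at most (1).

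**(b)** For weights $z\in\mathbb R_{\ge0}^m$, let $W(z)$ be the maximum-weight set in $\mathcal F$, with ties broken in favor of the smallest $\sum_{i\in W}2^i$. This rule has two properties.

- If $z_i=0$, then $i\notin W(z)$. Otherwise, deleting $i$ would give a feasible set of equal weight that wins the tie.
- If $i\in W(z)$, then raising $z_i$ leaves $W(z)$ unchanged. All sets containing $i$ gain equally, and the others gain nothing.

Given the reports, put $z_i=V_i(\ell_i)$ and give each buyer $i$ her choice from

$$S_i=\{j\in N:\ i\in W(v_{ij},z_{-i})\}.$$

This set does not depend on her own report, so the mechanism is truthful.

By the two properties, $S_i=\{j:v_{ij}\ge t\}$ for some $t>0$, where $t$ exceeds every score if $S_i$ is empty. Thus a nonempty list $\ell_i$ meets $S_i$ exactly when its highest-scoring product lies in $S_i$, which is exactly when $i\in W(z)$. A buyer with an empty list neither buys nor belongs to $W(z)$.

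The winners are therefore exactly $W(z)$, so the mechanism is feasible and maximizes virtual surplus. The equality case of Lemma 2 makes (3) an equality for every buyer, so the expected revenue equals (1).

The mechanism evaluates $W$ at most $mn$ times. Any maximum-weight routine can be made to follow our tie-breaking rule by subtracting $2^{i-m-1}/D$ from each $z_i$, where $D$ is a common denominator of the weights. ∎

This completes the proof. Nothing above depends on the remaining sections.

## 4. The virtual values agree with Ma's

We start with Ma's own example [1, Example 4]. The prices are $(r_1,r_2,r_3,r_4)=(6,5,4,3)$. The transitions between products are $\rho_{21}=\frac12$, $\rho_{32}=\frac23$ and $\rho_{34}=\frac13$, and all remaining probability goes to $0$.

The clock freezes product 1 at $6$. It freezes product 2 when $\frac12\cdot6+\frac12w=5$, that is, at $w=4$. It freezes product 4 at $3$. From then on $\mathbb E_3V=\frac{13}{3}>r_3$, so product 3 ends with score $0$. The lists $(3,2,1)$, $(3,2)$, $(3,4)$, $(4)$ receive virtual values $6,4,3,3$, as in [1].

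In general, Ma's procedure [1, Definition 7] starts from $A_0=\emptyset$ and $r^{(0)}=r$. Step $k$ does the following.

1. Select $s_k$ to maximize $r^{(k-1)}_j/b_j(A_{k-1})$ among products with positive denominator. Stop if there is none.
2. Assign this ratio as the virtual value of all lists that contain $s_k$ and avoid $A_{k-1}$.
3. Put $A_k=A_{k-1}\cup\{s_k\}$. For $j\notin A_k$, put $r^{(k)}_j=r^{(k-1)}_j-h_jr^{(k-1)}_{s_k}$, where $h_j$ is the probability that a walk from $j$ reaches $s_k$ before $A_{k-1}\cup\{0\}$.

The empty list has value $-\infty$.

**Proposition 3.** *With matching choices at ties, $V$ equals the positive part of Ma's virtual value wherever the latter is defined, which is almost surely.*

*Proof.* Run the clock without the floor at $0$, stopping instead when all rates vanish. We claim that it freezes $s_1,s_2,\dots$ in order, and that while the frozen set is $A_k$,

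$$d_j=w\,b_j(A_k)-r_j^{(k)}\qquad(j\notin A_k).\tag{4}$$

This holds for $k=0$. If it holds for $k-1$, the next freezing occurs when $w$ equals the largest ratio in step 1, and we may freeze $s_k$. By the Markov property,

$$b_j(A_k)=b_j(A_{k-1})-h_j\,b_{s_k}(A_{k-1}).$$

So at that moment, passing from $k-1$ to $k$ changes the right side of (4) by $-h_jd_{s_k}=0$. Afterwards both sides fall at rate $b_j(A_k)$. This proves the claim.

Since the clock descends, Ma's value of a list is the largest frozen score on it. Nonempty lists with no frozen product have probability zero, because all final rates vanish. The clock of Lemma 1 makes the same freezings at positive readings and gives every other product score $0$. It therefore yields the positive part. ∎

Because $\mathcal F$ is downward closed, taking positive parts does not change the maximum virtual surplus. Our winners all have positive virtual value, so they maximize Ma's virtual surplus too. The clock is thus another description of his procedure, and the simplification comes from analyzing it through the invariant $r_j\le\mathbb E_jV$.

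The argument in (2) does not use the signs of the scores. Applied to the clock without a floor, it proves the inequality of Lemma 2 for Ma's untruncated values, with equality on each $A_k$. These are his insurmountability and implementability statements [1, Theorem 1 and Corollary 1].

## 5. Two by-products

**Correlated first choices.** Suppose the starting states of the walks have an arbitrary joint distribution, after which the walks move independently. Conditional on the other lists, buyer $i$'s walk still has her transition probabilities, with some initial distribution. The scores do not depend on that distribution, and Lemma 2 holds for all of them. So the theorem and its proof hold unchanged.

**Randomized Bayesian mechanisms.** Return to independent buyers. Consider a randomized mechanism that is always feasible and assigns a buyer only $0$ or a product on her reported list. For a given buyer, let $x_j(\ell)$ be the probability that she receives $j$ when she reports $\ell$, averaged over the others' truthful reports and the mechanism's coins. The mechanism is *ordinally Bayesian incentive compatible* if, for every buyer,

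$$\sum_{j\in p}x_j(\ell)\ge\sum_{j\in p}x_j(\ell')\quad\text{for all lists }\ell,\ell'\text{ and all prefixes }p\text{ of }\ell.\tag{5}$$

**Corollary 4.** *No such mechanism earns more than (1). Hence the deterministic mechanism of the theorem is optimal in this larger class.*

The single-buyer case, and the observation about prefixes that opens the proof, are due to Ma [2].

*Proof.* Fix a buyer. Let $\ell$ and $\ell'$ share a nonempty prefix $p$, with last product $e(p)$. Apply (5) in both directions, first to $p$ and then to $p$ without its last product. Subtracting the two resulting equalities gives $x_{e(p)}(\ell)=x_{e(p)}(\ell')$. Call this common value $y(p)\ge0$.

Let $H_p$ be the event that the list begins with $p$. It is determined by the walk up to its first visit to $e(p)$, so (2) holds with $H_p$ and $e(p)$ in place of $H_j$ and $j$. The buyer's expected payment is therefore

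$$\sum_p y(p)\,r_{e(p)}\,\mathbb P(H_p)\;\le\;\sum_p y(p)\,\mathbb E[V\mathbf 1_{H_p}]\;=\;\mathbb E\Big[V\sum_{j\in\ell}x_j(\ell)\Big].$$

This is (3). Summing over buyers and using feasibility gives the bound (1). ∎
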